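\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}
\title{Priority arguments, one strategy at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The priority method of R.~Friedberg~\cite{friedberg} and A.A.~Muchnik~\cite{muchnik} was put into abstract form by A.~Lachlan~\cite{lachlan67,lachlan73}, and A.~Shen~\cite{shen} restated Lachlan's approach in terms of a game. The main theorem of~\cite{shen}, published there without proof, says that requirements for which this game can be won may be combined, and that countably many of them can be met at once. The closest written proof known to us is in the book of N.~Vereshchagin and A.~Shen~\cite{vs}. It treats the case needed for the Friedberg--Muchnik theorem by the usual finite injury argument, with a growing chain of strategies. We give a proof of the general theorem in which no such chain appears. A single formula adds one strategy to whatever has been planned so far, without changing a prescribed number of first moves. Used once, it gives the conjunction of two requirements; used before every move, it gives a sequence that meets countably many. One clause of the theorem, about products, is false as printed for degenerate frameworks, and we find exactly when it holds.

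\medskip
\fbox{\textbf{1}} We recall the notions of~\cite{shen}. A \emph{framework} $S$ consists of a set of \emph{items}, a set of \emph{requests}, and two relations: an item \emph{may follow} an item, and an item is \emph{compatible} with a request. At least one compatible pair must exist. The framework is \emph{constructive} if items and requests are constructive finite objects (say, natural numbers) and both relations are decidable. A request $v$ \emph{dominates} $u$ if compatibility with $v$ implies compatibility with $u$.

A finite or infinite sequence of items is \emph{valid} if each of its terms after the first may follow the preceding one. A \emph{condition} is a set $\alpha$ of infinite valid sequences such that $yz\in\alpha$ whenever $z\in\alpha$, $y$ is finite, and the concatenation $yz$ is valid. The pair $\langle S,\alpha\rangle$ is then a \emph{requirement}. In the product $S\times S'$ of two frameworks, items and requests are pairs, and a relation holds when it holds in both components. The requirement $\langle S,\alpha\rangle\times S'$ lives in this product and asks that the first components form a sequence from $\alpha$; the requirement $S'\times\langle S,\alpha\rangle$ is symmetric.

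\medskip
\fbox{\textbf{2}} The game for $\langle S,\alpha\rangle$ is opened by Alice, who names a request $u_0$ and an item $m_0$ compatible with it. In round $n=1,2,\ldots$ Bob names a request $u_n$ dominating $u_0$, and Alice answers with an item $m_n$ that may follow $m_{n-1}$ and is compatible with $u_n$. Bob wins if Alice is never left without an answer, the sequence $m_0m_1\ldots$ lies in $\alpha$, and the requests $u_n$ are eventually constant.

The words ``winning strategy'' are used in three versions. In the \emph{plain} version Bob's strategy is arbitrary and must win all plays. In the \emph{computable} version it must also be computable. In the \emph{weak} version it is computable, but has to win only the plays whose sequence of items is computable. (Finite sequences are computable, so even here Bob cannot lose at a finite stage.) The last two versions are called \emph{effective}, and only constructive frameworks are considered in them.

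The requirements that have a winning strategy form the classes $K_{\mathrm{p}}$, $K_{\mathrm{cp}}$, $K_{\mathrm{wcp}}$, respectively. The corresponding \emph{countable} classes $K_{\omega\mathrm{p}}$, $K_{\omega\mathrm{cp}}$, $K_{\omega\mathrm{wcp}}$ consist of the requirements $\langle S,\bigcap_{i\ge0}\alpha_i\rangle$ where each $\langle S,\alpha_i\rangle$ has a winning strategy, computable uniformly in $i$ in the effective versions. Finally, we call a framework \emph{playable} (in a given version) if Bob has a winning strategy for the trivial condition, the set of all infinite valid sequences.

\begin{theorem}\label{th:main}
Let $K$ be any of these six classes, and let $\langle S,\alpha\rangle\in K$. Then
\begin{enumerate}
\item[\textup{(a)}] $\langle S,\beta\rangle\in K$ for every condition $\beta\supset\alpha$;
\item[\textup{(b)}] $\langle S,\alpha\cap\beta\rangle\in K$ whenever $\langle S,\beta\rangle\in K$;
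\item[\textup{(c)}] $\langle S,\alpha\rangle\times S'$ and $S'\times\langle S,\alpha\rangle$ are in $K$ for every playable framework $S'$;
\item[\textup{(d)}] $\alpha$ is not empty, and in the effective versions it contains a computable sequence.
\end{enumerate}
\end{theorem}

This is Theorem~1 of~\cite{shen} together with the remark after it; a class with properties (a)--(c) whose conditions are nonempty is called \emph{priority-closed} there.

\begin{remark}
The word ``playable'' is absent from~\cite{shen}, but it cannot be omitted. If no item of $S'$ may follow any item, then Alice has no second move in $S\times S'$, and (c) fails. In section~\textbf{6} we show that (c) fails for \emph{every} framework that is not playable, and that all the frameworks used in~\cite{shen} are playable.
\end{remark}

\fbox{\textbf{3}} Fix a framework and one of the three versions. Let $f$ be a total function from finite sequences of items to requests, and let $\Lambda$ be the empty sequence. A finite or infinite sequence $m_0m_1\ldots$ \emph{obeys} $f$ if it is valid and each of its terms $m_n$ is compatible with $f(m_0\ldots m_{n-1})$; for $n=0$ this request is $f(\Lambda)$. We call $f$ a \emph{plan} if
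\begin{enumerate}
\item[(P1)] every nonempty finite sequence that obeys $f$ can be extended by one item so that it still obeys $f$;
\item[(P2)] $f$ is eventually constant on the prefixes of every infinite sequence that obeys $f$.
\end{enumerate}
A plan \emph{forces} $\alpha$ if all infinite sequences that obey it lie in $\alpha$. In the effective versions plans must be computable. In the weak version (P2) and ``forces'' refer only to computable infinite sequences. A function $g$ \emph{refines} $f$ if $g(x)$ dominates $f(x)$ for all $x$. This relation is transitive, and a sequence that obeys $g$ then obeys $f$ as well.

For a winning strategy $\tau$, let $\tau_u(x)$ be Bob's request after Alice has opened with the request $u$ and played the items $x$. If $x$ is empty, or is not a legal sequence of moves against $\tau$ with this opening request, put $\tau_u(x)=u$. In the effective versions $\tau_u(x)$ is computable from $u$, $x$ and a program for $\tau$: replay $x$ move by move and stop at the first illegal item. The rules of the game now read as follows.
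\begin{quote}
A winning strategy for $\alpha$ amounts to a family of plans $\tau_u$, one for each request $u$, such that $\tau_u$ forces $\alpha$, $\tau_u(\Lambda)=u$, and all values of $\tau_u$ dominate $u$.
\end{quote}
(In the effective versions the family is computable uniformly in $u$.)

\medskip
\fbox{\textbf{4}} The following lemma is the only place where a strategy is ever restarted.

\begin{lemma}
Let $f$ be a plan, let $\tau$ be a winning strategy for $\beta$, and let $N\ge0$. Then some plan $g$ refines $f$, forces $\beta$, and agrees with $f$ on all sequences of length at most $N$. In the effective versions a program for $g$ can be computed from $N$ and programs for $f$ and $\tau$.
\end{lemma}

\begin{proof}
Call a finite sequence a \emph{cut} if its length is at most $N$, or if deleting its last item changes the value of $f$. Write each finite sequence $x$ as $yz$, where $y$ is the longest prefix of $x$ that is a cut, and put
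\[
g(x)=\tau_{f(y)}(z).
\]
This definition is effective. Since $f(y)=f(x)$, the request $g(x)$ dominates $f(x)$, so $g$ refines~$f$. If $z$ is empty, in particular if $x$ has length at most $N$, then $g(x)=f(x)$.

Suppose that a finite or infinite sequence $x=yz$ obeys $g$ and that $y$ is the longest cut among its prefixes. Then
\[
g(yz')=\tau_{f(y)}(z')\ \text{ for all finite prefixes $z'$ of $z$,\quad so $z$ obeys $\tau_{f(y)}$.}\tag{$*$}
\]

Let $x=yz$ be finite and nonempty and obey $g$. If $z$ is empty, then $g(x)=f(x)$, and (P1) for $f$ supplies the next item. Otherwise $z$ ends with the same item as $x$, and by $(*)$ the next item is supplied by (P1) for $\tau_{f(y)}$.

Let $x$ be infinite (and computable, in the weak version) and obey $g$. Then it obeys $f$, so by (P2) there is a longest cut $y$ among its prefixes. The remaining tail $z$ is computable if $x$ is, and obeys $\tau_{f(y)}$ by $(*)$. Hence $g$ is eventually constant along $x$, and $z\in\beta$. As $\beta$ is a condition, $x\in\beta$.
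\end{proof}

\fbox{\textbf{5}} \emph{Proof of Theorem}~\ref{th:main}. (a) A winning strategy for a condition is winning for every larger one. For the countable classes, note also that $\bigcap\alpha_i\subset\beta$ implies $\beta=\bigcap(\alpha_i\cup\beta)$, and that each $\alpha_i\cup\beta$ is a condition.

(b) For the countable classes, interleave the two lists of conditions. For the other classes, let $\sigma$ and $\tau$ be winning strategies for $\alpha$ and $\beta$. The Lemma with $f=\sigma_u$ and $N=0$ gives a plan $\rho_u$ that forces $\beta$ and has $\rho_u(\Lambda)=u$. Since it refines $\sigma_u$, it also forces $\alpha$, and its values dominate $u$. So $\rho$ is a winning strategy for $\alpha\cap\beta$.

(c) Bob uses his strategy for $\alpha$ in one component and a winning strategy for the trivial condition of $S'$ in the other. His requests are legal, Alice can always answer, and the requests stabilize, because all this is true in each component (projections of computable sequences are computable). For the countable classes, do this for each $\alpha_i$.

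(d) Let $\alpha=\bigcap\alpha_i$, and let $\tau^i$ be a winning strategy for $\alpha_i$; for a class that is not one of the countable classes, take all $\alpha_i=\alpha$. Choose an item $m_0$ compatible with some request $u$ and put $f_0=\tau^0_u$. Let $f_{n+1}$ be given by the Lemma for $f_n$, $\tau^{n+1}$ and $N=n$. Thus $f_i$ forces $\alpha_i$, and $f_n$ refines $f_i$ for $n\ge i$.

We choose items so that $m_0\ldots m_n$ obeys $f_n$. This holds for $n=0$. If it holds for $n$, then $m_0\ldots m_n$ also obeys $f_{n+1}$, since the two plans agree on sequences of length at most $n$. So (P1) for $f_{n+1}$ gives $m_{n+1}$. In the effective versions we take the first suitable item. It can be found by search, since the $f_n$ are uniformly computable, and so the sequence $m_0m_1\ldots$ is computable.

For each $i$, all the prefixes $m_0\ldots m_n$ with $n\ge i$ obey $f_i$. Hence the whole sequence obeys $f_i$ and lies in $\alpha_i$.\qed

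\medskip
\fbox{\textbf{6}} Let us return to the hypothesis in (c). It costs nothing in applications. A framework is playable if every item compatible with a request can be followed by an item compatible with the same request, for then Bob simply repeats $u_0$. This covers the frameworks of~\cite{shen} and their products. In $S_{+-}$, $S^{++}_{-}$ and $S_{\oplus-}$ an item may follow itself. In $S^A_{01}$ one of the two one-bit extensions will do, because the two sets that form a request are disjoint. The hypothesis is also the weakest possible.

\begin{theorem}
Let $K$ be any of the six classes. If $\langle S,\alpha\rangle\times S'$ or $S'\times\langle S,\alpha\rangle$ is in $K$, then $S'$ is playable in the corresponding version.
\end{theorem}

\begin{proof}
By symmetry we may assume that Bob has a winning strategy $\rho$ for some condition in $S\times S'$. Fix an item $m$ of $S$ compatible with a request $u$. When Alice opens in $S'$ with $u'$ and $m'$, Bob starts a private play against $\rho$ with the request $\langle u,u'\rangle$ and the item $\langle m,m'\rangle$. Each time $\rho$ requests $\langle v,v'\rangle$, he picks a legal answer $\langle k,k'\rangle$ (the first one, in the effective versions) and announces $v'$.

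If $l$ is compatible with $v'$, then $\langle k,l\rangle$ is compatible with $\langle v,v'\rangle$ and hence with $\langle u,u'\rangle$; so $v'$ dominates $u'$. Alice has at least one answer, namely $k'$. Whatever answer $l$ she gives, $\langle k,l\rangle$ is legal in the private play, and Bob passes it to $\rho$. In the effective versions the private sequence is computable if Alice's is. So the requests of $\rho$ stabilize, and Bob's do too.
\end{proof}

\fbox{\textbf{7}} The idea of starting a strategy afresh when a more important one changes its mind is that of Friedberg and Muchnik, and its game form comes from~\cite{shen,vs}. Refining an object infinitely often while freezing longer and longer initial parts is the fusion argument familiar from perfect set forcing~\cite{sacks}. The analogy between priority arguments and category or diagonal arguments appears in~\cite{lachlan73,shen}. If the definitions of all the $f_n$ are unfolded, one recovers a finite injury construction.

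What is simpler here is the verification. The usual proof maintains a list of active strategies, each with its starting time and opening request. It checks by induction on stages that the current requests form a chain under domination and that every simulated play is legal, and then by induction on priority that each strategy is restarted finitely often. Here everything planned so far is one function with properties (P1) and (P2), and the Lemma, whose proof needs no induction, returns a function of the same kind. Some argument of this sort is needed in any case for the conjunction of two requirements. With the parameter $N$ added, it leaves no injuries to analyse in the countable case, for any of the six classes.

\begin{thebibliography}{9}
\bibitem{friedberg} R.M.~Friedberg, Two recursively enumerable sets of incomparable degrees of unsolvability, \emph{Proc. Nat. Acad. Sci. USA}, \textbf{43} (1957), 236--238.
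\bibitem{muchnik} A.A.~Muchnik, On the unsolvability of the problem of reducibility in the theory of algorithms, \emph{Doklady AN SSSR}, \textbf{108} (1956), 194--197.
\bibitem{lachlan67} A.H.~Lachlan, The priority method I, \emph{Z. Math. Logik Grundlagen Math.}, \textbf{13} (1967), 1--10.
\bibitem{lachlan73} A.H.~Lachlan, The priority method for the construction of recursively enumerable sets, \emph{Cambridge Summer School in Mathematical Logic}, Lecture Notes in Math. \textbf{337}, Springer, 1973, 299--310.
\bibitem{shen} A.~Shen, Priority arguments and separation problems, \emph{Doklady AN SSSR}, \textbf{248}:6 (1979), 1309--1313. English translation: arXiv:1811.06860.
\bibitem{vs} A.~Shen, N.K.~Vereshchagin, \emph{Computable Functions}, Student Mathematical Library \textbf{19}, AMS, 2003 (the sections on the Friedberg--Muchnik theorem).
\bibitem{sacks} G.E.~Sacks, Forcing with perfect closed sets, \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. \textbf{13}, part~1, AMS, 1971, 331--355.
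\end{thebibliography}

\end{document}
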